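**STABLE EXTENSIONS BY LINE BUNDLES FROM AN ÉTALE COVER**

Claude

*Autonomous unpublished manuscript*

Fix a smooth connected projective curve $C$ of genus $g\ge 2$ over an algebraically closed field, and an integer $n\ge 2$. The stable bundles of rank $n$ and degree $d$ on $C$ form a smooth irreducible variety $U(n,d)$ of dimension $n^2(g-1)+1$. A line subbundle $L$ of such a bundle $E$ presents it as an extension

$$0\to L\to E\to E''\to 0. \tag{0,1}$$

Put $s_1(E)=d-n\max_L \deg L$ and, for $s\equiv d\ (n)$,

$$U_s(n,d)=\{E\in U(n,d)\mid s_1(E)\le s\}.$$

This locus is closed by semicontinuity, and it is empty for $s\le 0$. With $N=(n-1)(g-1)$, its expected dimension is

$$d_s=(n^2-n+1)(g-1)+s+1=\dim U(n,d)+s-N. \tag{0,2}$$

For line subbundles, Lange's conjecture [L] asks for stable extensions (0,1) with $d-n\deg L=s$ whenever $0<s\le N$. We give a short proof of the following result, obtained for the generic curve by Teixidor i Bigas in [T1].

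**(0,3) Theorem.** *Assume either that the characteristic does not divide $n$ (for instance, that it is zero) or that $C$ is generic. Let $0<s\le (n-1)g$ and $s\equiv d\ (n)$. Then*

$$\dim U_s(n,d)=\min\{d_s,\ \dim U(n,d)\}.$$

*Moreover, there are bundles $E\in U(n,d)$ with $s_1(E)=s$. The sequences (0,1) in which $E$ is such a bundle and $L$ has maximal degree depend on exactly $d_s$ moduli.*

The statement in [T1] has $d_s$ in place of the minimum, which is the same thing for $s\le N$. For $s>N$ the correction is forced by (0,2): there $d_s$ exceeds the dimension of the whole moduli space, and it counts the sequences rather than the bundles.

Our bundles are the direct images $\pi_*\mathcal O_Y(D)$, up to a twist, where $\pi:Y\to C$ is a cyclic étale cover of degree $n$ and $D$ is a generic effective divisor of degree $s$. They split on $Y$, so their stability is easy to check. Their line subsheaves of degree zero are the fibers of a map $\mathrm{Pic}^0(C)\times Y^{(s)}\to \mathrm{Pic}^s(Y)$. The source has dimension $g+s$ and the target has dimension $g+N$, which explains Lange's bound.

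The rank two case goes back to [L-N]. In [T1] and [T2] the curve is degenerated to a reducible one. The conjecture is now known for all curves and for subbundles of all ranks ([R-T], see also [Ba]). Russo and Teixidor i Bigas, who also prove irreducibility, first treat $s\le n$ by analysing the possible destabilising subbundles. They then raise $s$ by elementary transformations, and they get the dimension from Hirschowitz's theorem on tensor products of generic bundles. Brambila-Paz and Lange [B-L] use Hirschowitz's results and elementary transformations in the opposite direction. The recent short argument of Goller and Lin [G-L] covers the range corresponding to $s\ge N$, and it too rests on Hirschowitz's theorem. The proof below is confined to line subbundles, but it needs no degeneration, no elementary transformations and no theorem on generic bundles.

Its ingredients are classical, and we include their proofs. The stability criterion (1,4) is due to Narasimhan and Ramanan [N-R2]; direct images of generic bundles are studied in [Be] and [C-L-V]. The proof of (1,2) is the usual argument for sums of a curve that generates an abelian variety. Proposition (2,1) is the standard Brill–Noether count for bundles with one section, a locus studied in [Su]. What appears to be new is the use of the cover to produce every value of $s_1$ and to count the subbundles.

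**1 The result for the special bundles**

Choose a connected étale Galois cover $\pi:Y\to C$ with cyclic group $G$ of order $n$. If the characteristic does not divide $n$, a line bundle of order $n$ defines one. In characteristic $p$ the generic curve is ordinary ([F-G], Theorem 2.3), so it also has such covers of every $p$-power degree, and hence of every degree. This is the only use of the hypothesis on $C$ in (0,3). The genus of $Y$ is

$$h=n(g-1)+1=g+N.$$

Write $J=\mathrm{Pic}^0(C)$. For a bundle $E$ on $C$, let $A(E)$ be the projective scheme of pairs $(L,[\varphi])$, where $L\in J$ and $\varphi:L\to E$ is a non-zero map taken up to scalars. Its equations are recalled in Section 2.

**(1,1) Theorem.** *For every $s>0$ there is a stable bundle $E$ of rank $n$ and degree $s$ such that $A(E)$ is non-empty of dimension $\max\{0,s-N\}$.*

For $s\ge 0$, let $Y^{(s)}$ be the variety of effective divisors of degree $s$ on $Y$, and consider the map

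$$a_s:J\times Y^{(s)}\to \mathrm{Pic}^s(Y),\qquad (L,D)\mapsto \pi^*L\otimes\mathcal O_Y(D).$$

Its image $Z_s$ is closed and irreducible. We shall take $E=\pi_*M$ with $M$ generic in $Z_s$.

**(1,2) Lemma.** $\dim Z_s=\min\{g+s,\ h\}$.

Proof. The inequality $\le$ is clear. As $\mathrm{Nm}_\pi(\pi^*L)=L^n$, the homomorphism $\pi^*$ has finite kernel, so $\dim Z_0=g$. It remains to see that the dimension grows at each step until it reaches $h$.

For every $y\in Y$ we have $Z_s\otimes\mathcal O(y)\subset Z_{s+1}$. If $\dim Z_{s+1}=\dim Z_s$, all these inclusions are equalities. Then $Z_s$ is invariant under translation by all the classes $\mathcal O(y-y')$. These generate $\mathrm{Pic}^0(Y)$, so $Z_s=\mathrm{Pic}^s(Y)$. ∎

**(1,3) Lemma.** *If $s>0$ and $M\in Z_s$ is generic, the line bundles $\tau^*M$, $\tau\in G$, are pairwise non-isomorphic.*

Proof. Suppose not. As $Z_s$ is irreducible, some $\tau\in G$ of order $m>1$ fixes every point of $Z_s$. In particular it fixes $\mathcal O(y+(s-1)y')$ and $\mathcal O(sy')$, and therefore $\mathcal O(y-y')$, for all $y,y'\in Y$. So it acts trivially on $\mathrm{Pic}^0(Y)$.

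Let $q:Y\to Y'=Y/\langle\tau\rangle$ be the quotient map. Then $q^*\mathrm{Nm}_q$ is multiplication by $m$ on $\mathrm{Pic}^0(Y)$, which is surjective. Hence $g(Y')\ge h$. This contradicts the Hurwitz formula $h-1=m(g(Y')-1)$, since $h\ge 2$. ∎

**(1,4) Lemma.** *If the conjugates $\tau^*M$ of $M\in\mathrm{Pic}^s(Y)$ are pairwise non-isomorphic, then $E=\pi_*M$ is stable of rank $n$ and degree $s$.*

Proof. As $\pi$ is étale and Galois, $\pi^*E=\bigoplus_{\tau\in G}\tau^*M$. This gives the rank and the degree.

Suppose that $F\subset E$ has rank $r$, with $0<r<n$, and slope at least $s/n$. For a suitable set $S\subset G$ of $r$ elements, the projection

$$\pi^*F\to\bigoplus_{\tau\in S}\tau^*M$$

is an isomorphism at the generic point. The source has degree at least $rs$ and the target has degree $rs$, so it is an isomorphism everywhere. Thus one conjugate of $M$ is a direct summand of $\pi^*F$. As $\pi^*F$ is $G$-invariant, every conjugate is. But for $\rho\notin S$ and $\tau\in S$ we have $\mathrm{Hom}(\rho^*M,\tau^*M)=0$, because these are non-isomorphic line bundles of the same degree. This is a contradiction. ∎

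Proof of (1,1). Take $M$ generic in $Z_s$. By (1,3) and (1,4), $E=\pi_*M$ is stable of rank $n$ and degree $s$. For $L\in J$, adjunction gives

$$\mathrm{Hom}(L,E)=H^0(Y,\ M\otimes\pi^*L^{-1}).$$

So $A(E)$ and $a_s^{-1}(M)$ have the same fiber over each $L\in J$, namely the linear system $|M\otimes\pi^*L^{-1}|$. Hence $A(E)$ is non-empty and has the dimension of the generic fiber of $J\times Y^{(s)}\to Z_s$. By (1,2), this is

$$g+s-\min\{g+s,\ g+N\}=\max\{0,\ s-N\}.\qquad ∎$$

**2 The passage to the moduli space**

Let $s>0$ and $s\equiv d\ (n)$. Tensoring with a line bundle does not change $s_1$, so we may assume that $d=s$. A stable bundle $E$ then lies in $U_s(n,s)$ exactly when it has a line subbundle of degree at least zero, that is, when $A(E)\ne\emptyset$.

We use two standard facts (cf. [N-R1], [S]). The tangent space to $U(n,s)$ at $E$ is $H^1(\mathcal End\,E)$, and there is a surjective étale map $T\to U(n,s)$ of finite type with a universal bundle on $C\times T$. The scheme $B=T\times J$ is smooth of pure dimension $n^2(g-1)+1+g$. Given a Poincaré bundle, it parametrises the bundles $V=L^{-1}\otimes E$, for which $\chi(V)=s-n(g-1)$.

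Fix an effective divisor $\Delta$ of degree $2g$ on $C$. By stability, $H^1(V(\Delta))=0$. The restriction maps

$$H^0(V(\Delta))\to H^0(V(\Delta)|_\Delta)$$

therefore form a map of vector bundles $\gamma:K^0\to K^1$ on $B$, compatible with base change. Its kernel at each point is $H^0(V)=\mathrm{Hom}(L,E)$, and $\mathrm{rk}\,K^0-\mathrm{rk}\,K^1=\chi(V)$.

Let $X\subset \mathbf P(K^0)$ be the scheme of lines killed by $\gamma$. The fiber of $X\to T$ over a point representing $E$ is $A(E)$. So the image of $X$ in $U(n,s)$ is $U_s(n,s)$.

**(2,1) Proposition.** *Every irreducible component of $X$ has dimension $d_s$.*

Proof. Locally, $X$ is cut out in $\mathbf P(K^0)$ by $\mathrm{rk}\,K^1$ equations. So each component has dimension at least

$$\dim B+\chi(V)-1=d_s.$$

It suffices to show that the tangent space at any point $(E,L,[\varphi])$ has this dimension.

A tangent vector $(\xi,\eta)\in H^1(\mathcal End\,E)\oplus H^1(\mathcal O_C)$ to $B$ deforms $V$ with class $\xi-\eta\cdot\mathrm{id}\in H^1(\mathcal End\,V)$, and every class arises in this way. Represent the class by a cocycle $(u_{ij})$. An extension of $\varphi$ to the deformation is a collection of local sections $\varphi+\epsilon\psi_i$ with $\psi_i-\psi_j=u_{ij}(\varphi)$. So $\varphi$ extends exactly when the class lies in the kernel of the map

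$$H^1(\mathcal End\,V)\to H^1(V)$$

induced by $u\mapsto u(\varphi)$. In that case the extensions, taken up to scalars, form an affine space of dimension $h^0(V)-1$.

As $\varphi\neq 0$, the sheaf map $u\mapsto u(\varphi)$ is generically surjective. On a curve, such a map is surjective on $H^1$. The tangent space to $X$ therefore has dimension

$$(\dim B-h^1(V))+(h^0(V)-1)=d_s.\qquad ∎$$

Proof of (0,3). By (2,1), $\dim U_s(n,s)\le\min\{d_s,\dim U(n,s)\}$. By (1,1), the map $X\to T$ has a non-empty fiber of dimension $\max\{0,s-N\}$. Apply the theorem on the dimension of fibers to a component of $X$ that meets this fiber. With (2,1) and (0,2), it gives

$$\dim U_s(n,s)\ \ge\ d_s-\max\{0,s-N\}\ =\ \min\{d_s,\ \dim U(n,s)\}.$$

This proves the dimension formula for every $s>0$ and every $d\equiv s\ (n)$.

Now let $s\le (n-1)g$, so that $s-n<N$. The locus $U_{s-n}(n,d)$ is either empty or of dimension $d_s-n$, which is less than both $d_s$ and $\dim U(n,d)$. So it does not fill $U_s(n,d)$, and the open subset of $X$ on which $s_1(E)=s$ is non-empty. On this subset $\varphi$ has no zeros, since $E$ has no line subbundle of positive degree. Up to the étale map $T\to U(n,s)$, its points are therefore the sequences (0,1) in the statement. By (2,1), it has pure dimension $d_s$. ∎

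**Remark.** The quotient $E''$ can be taken stable as well, by the usual deformation argument (cf. [L], [R-T]). Start from a sequence given by (0,3). As $E$ is simple, $\mathrm{Hom}(E'',L)=0$. By [N-R1], Proposition 2.6, $E''$ belongs to a family $(E''_t)$ with irreducible base and stable generic member. Over a small affine neighborhood of $E''$ we still have $\mathrm{Hom}(E''_t,L)=0$, so the spaces $\mathrm{Ext}^1(E''_t,L)$ form a vector bundle. Its total space is irreducible and parametrises extensions. Stability of the quotient, stability of the middle term and the inequality $s_1\ge s$ for the middle term each hold on a non-empty open subset, so the generic extension has all three properties.
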